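\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\DeclareMathOperator{\vol}{vol}

\title{A short proof that $K_4$-free graphs have large cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $K_4$-free graph with $n$ vertices and $e$ edges has a cut of
size at least $e/3+e^2/n^2$. The argument adds two averaging bounds and has no
case analysis. It yields a short, self-contained proof of Sudakov's theorem
that at most $n^2/9$ edge deletions are needed to make such a graph bipartite,
with equality only for the complete 3-partite graph with equal parts.
\end{abstract}

\section{Introduction}
For a graph $G$ with $n$ vertices and $e$ edges, let $b(G)$ be the maximum
number of edges in a cut of $G$. Then $e-b(G)$ is the least number of edges
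whose removal leaves a bipartite graph. A random cut shows that
$b(G)\geq e/2$, and a classical theme of extremal graph theory is to improve
this estimate when $G$ contains no clique of a given size.

Erd\H{o}s \cite{E} conjectured that $e-b(G)\leq n^2/25$ for triangle-free
graphs; see \cite{EFPS, BCL} for partial results. For $K_4$-free graphs he
predicted the bound $(1+o(1))n^2/9$ (see \cite{EFPS}). The latter problem was
settled in exact form by Sudakov \cite{Su}.

\begin{theo}
\label{main}
If $G$ is a $K_4$-free graph with $n$ vertices and $e$ edges, then
$e-b(G)\leq n^2/9$. Equality holds if and only if $G$ is complete 3-partite
and each of its parts has $n/3$ vertices.
\end{theo}

\noindent
We obtain this theorem by completing the square in the following inequality.

\begin{theo}
\label{cut}
If $G$ is a $K_4$-free graph with $n$ vertices and $e$ edges, then
$$b(G)\geq \frac{e}{3}+\frac{e^2}{n^2}.$$
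\end{theo}

The closest earlier argument is Sudakov's own. It combines three kinds of cuts
and treats the ranges $e\leq n^2/4$ and $e\geq n^2/4$ separately. In the first
range it cuts the graph inside each neighborhood and proves
$b(G)\geq 2e/7+8e^2/(7n^2)$. In the second it takes the three common
neighborhoods of the edges of a triangle, applies Tur\'an's theorem to the
remaining vertices, and ends with an inequality for a quartic polynomial.
Reiher \cite{R}, building on work of Liu and Ma \cite{LM}, later proved that
some $\lfloor n/2\rfloor$ vertices of a $K_4$-free graph span at most $n^2/18$
edges. Balogh, Buczek, Grzesik and Kuc \cite{BBGK} showed that the bound
$n^2/9$ holds even for balanced cuts. This gives another proof of that bound,
but it uses flag algebras and a separate analysis near the extremal graph.

We keep two ideas from \cite{Su}: the cut defined by a neighborhood
(Lemma~\ref{neighborhood}, whose triangle-free case goes back to \cite{EFPS}),
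and the three independent sets obtained by averaging over triangles. The new
step is to place the vertices outside these sets at random, with a bias chosen
so that the expected size of the cut depends only on $e$ and on the sum of the
degrees in the three sets. For a suitable triangle, this cut gains from the
number of triangles exactly what is needed to cancel the loss in the
neighborhood cut. As a result we need neither the split into two ranges, nor
the cuts inside neighborhoods, nor Tur\'an's theorem, nor the quartic. The only
outside tool is the Cauchy--Schwarz inequality.

Section 2 contains the proofs of both theorems, and Section 3 collects a few
comments on the method.

\vspace{0.15cm}
\noindent
{\bf Notation.}\, Graphs are finite and simple, with $n\geq 1$ vertices. We
write $N(v)$ for the neighborhood of $v$ and $N(u,v)=N(u)\cap N(v)$. The sizes
of these sets are $d(v)$ and $d(u,v)$. For a set $Y$ of vertices, $e(Y)$ counts
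the edges inside $Y$, and $\vol(Y)=\sum_{y\in Y}d(y)$. An {\em ordered
triangle} is a triple $(u,v,w)$ of pairwise adjacent vertices. Throughout, $t$
is the number of ordered triangles of $G$, and $\sum_{(u,v,w)}$ is a sum over
all of them.

\section{Proofs}
The first two lemmas hold in every graph and provide the two cuts that we use.
The first is \cite[Lemma 2.3]{Su}, and we repeat its proof.

\begin{lemma}
\label{neighborhood}
Every graph $G$ satisfies $b(G)\geq 4e^2/n^2-t/n$.
\end{lemma}

\noindent
{\bf Proof.}\, Exactly $\vol(N(v))-2e(N(v))$ edges leave the set $N(v)$.
Summing over $v$ and applying Cauchy--Schwarz, we get
$$n\,b(G)\geq \sum_x d(x)^2-t\geq \frac{4e^2}{n}-t. \eqno\Box$$

\begin{lemma}
\label{biased}
If $Y$ is the union of three disjoint independent sets $V_1,V_2,V_3$ of a graph
$G$, then $b(G)\geq \big(4e+\vol(Y)\big)/9$.
\end{lemma}

\noindent
{\bf Proof.}\, Choose one of $V_1,V_2,V_3$ uniformly at random, put it on the
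left, and put the other two on the right. Independently, put each vertex
outside $Y$ on the left with probability $2/3$ and on the right otherwise. An
edge with $0$, $1$ or $2$ ends in $Y$ is cut with probability
$$2\cdot\frac23\cdot\frac13=\frac49,\qquad
\frac13\cdot\frac13+\frac23\cdot\frac23=\frac59,\qquad
\frac23=\frac69,$$
respectively. For the last value, note that the two ends lie in different sets
$V_i$, and the edge is cut exactly when one of these two sets is chosen. Thus
an edge with $k$ ends in $Y$ is cut with probability $(4+k)/9$. The sum of $k$
over all edges is $\vol(Y)$, so the expected size of the cut is
$\big(4e+\vol(Y)\big)/9$. \hfill $\Box$

\vspace{0.15cm}
It remains to find a good set $Y$. The next lemma is a degree-weighted
counterpart of \cite[Lemma 2.2]{Su}. The weights in its proof come from
choosing a triangle one vertex at a time, a device familiar from entropy proofs
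of subgraph counting inequalities (see, e.g., \cite{KR}).

\begin{lemma}
\label{triangle}
Every $K_4$-free graph has three disjoint, possibly empty, independent sets
whose union $Y$ satisfies $\vol(Y)\geq 3t/n$.
\end{lemma}

\noindent
{\bf Proof.}\, We may assume that $t>0$. For a triangle $(u,v,w)$, the sets
$N(u,v)$, $N(v,w)$ and $N(w,u)$ are independent and disjoint, since an edge
inside one of them, or a vertex in two of them, would give a $K_4$. By symmetry,
the average volume of their union over all ordered triangles is $3S/t$, where
$$S=\sum_{(u,v,w)}\vol\big(N(u,v)\big)=\sum_{(u,v,w)}d(u,v)\,d(w).$$
The two sums agree because each ordered edge $(u,v)$ contributes
$d(u,v)\vol(N(u,v))$ to both. So it suffices to show that $S\geq t^2/n$.

Summing first over $w$ and then over $v$, we see that
$$\sum_{(u,v,w)}\frac{1}{d(u)\,d(u,v)}\leq \sum_u\sum_{v\in N(u)}\frac1{d(u)}
\leq n.$$
Hence, by Cauchy--Schwarz,
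$$Sn\geq \Bigg(\sum_{(u,v,w)}\sqrt{\frac{d(w)}{d(u)}}\,\Bigg)^2\geq t^2,$$
where the last step pairs $(u,v,w)$ with $(w,v,u)$ and uses $x+1/x\geq 2$.
\hfill $\Box$

\vspace{0.2cm}
\noindent
{\bf Proof of Theorem \ref{cut}.}\, Lemma \ref{neighborhood}, and Lemma
\ref{biased} applied to the sets from Lemma \ref{triangle}, give
$$b(G)\geq \frac{4e^2}{n^2}-\frac tn \qquad\mbox{and}\qquad
3b(G)\geq \frac{4e}{3}+\frac tn .$$
Add these inequalities and divide by $4$. \hfill $\Box$

\vspace{0.2cm}
\noindent
{\bf Proof of Theorem \ref{main}.}\, By Theorem \ref{cut},
$$e-b(G)\leq \frac{2e}{3}-\frac{e^2}{n^2}
=\frac{n^2}{9}-\Big(\frac n3-\frac en\Big)^2\leq \frac{n^2}{9}.$$

Suppose that equality holds. Then $e=n^2/3$ and $b(G)=2n^2/9$, so Lemma
\ref{neighborhood} gives $t/n\geq 2n^2/9$. The sets $V_1,V_2,V_3$ from Lemma
\ref{triangle} therefore have a union $Y$ with $\vol(Y)\geq 2n^2/3=2e$. This
means that all edges lie inside $Y$, and so
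$$\frac{n^2}{3}=e\leq |V_1||V_2|+|V_2||V_3|+|V_3||V_1|\leq \frac{|Y|^2}{3}
\leq\frac{n^2}{3}.$$
Equality throughout forces $G$ to be complete 3-partite with parts of size
$n/3$.

Conversely, as observed in \cite{Su}, this graph has $(n/3)^3$ (unordered)
triangles and each edge lies in $n/3$ of them. A bipartite subgraph misses an
edge of every triangle, and hence misses at least $n^2/9$ edges.
\hfill $\Box$

\section{Concluding remarks}
The bias in Lemma \ref{biased} has a simple explanation. If the vertices
outside $Y$ go to the left with probability $q$, then the three probabilities
in the proof are $2q(1-q)$, $(1+q)/3$ and $2/3$. The choice $q=1$ is the cut
used in \cite{Su}. It loses every edge with no end in $Y$, and these edges must
then be bounded separately. The only positive $q$ for which the three numbers
form an arithmetic progression is $q=2/3$, and this is why the degrees in $Y$
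are all we need to know.

Theorem \ref{cut} also sharpens \cite[Lemma 2.4]{Su}. It exceeds the bound
$2e/7+8e^2/(7n^2)$ given there by $\frac{e}{21}(1-3e/n^2)$, which is positive
whenever $0<e<n^2/3$.

Sudakov conjectured that for every $r\geq 5$ the complete $(r-1)$-partite graph
with equal parts is the $K_r$-free graph farthest from being bipartite. Hu,
Lidick\'y, Martins, Norin and Volec \cite{HLMNV} verified the case $r=6$ using
flag algebras. It would be interesting to know whether biased cuts give an
elementary proof of their result. Finally, Balogh, Chen and Lidick\'y
\cite{BChL} recently proved a Ramsey--Tur\'an analogue of Theorem \ref{main}
through an edge-weighted version of the problem. They also report a purely
combinatorial proof of that analogue, which we have not compared with the
argument above.

\end{document}
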